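\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Lh}{\hat{\mathbb L}}
\newcommand{\Ph}{\hat{\mathbb P}}

\begin{document}

\title[Campbell-Hausdorff invariants and finite type]
{A short proof that the Campbell-Hausdorff \\
link invariants are of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.-S. Lin proved that Papadima's Campbell-Hausdorff invariant $CH^{(s)}$
vanishes on marked singular links with at least $s$ double points. We give a
short proof which assumes no result about finite type invariants. In a
nilpotent quotient, one word with affine exponents gives the $i$-th longitude
of every resolution of a singular string link. The theorem follows by
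counting degrees.
\end{abstract}

\maketitle

\section{Introduction}

Milnor's $\bar\mu$-invariants \cite{Mi} are read from the Magnus expansion of
the longitudes of a link. Building on \cite{MaPa}, Papadima \cite{Pa} used the
Campbell-Hausdorff expansion instead, and obtained invariants $CH^{(s)}$ whose
indeterminacy is absorbed by a fixed group action. Lin extended them to
singular links with a mark on each component. His main theorem
\cite[Theorem 3.1]{Li2} says that the extension of $CH^{(s)}$ is zero as soon
as there are $s$ double points.

Lin's proof has three layers. It quotes from \cite{Li1} that the automorphism
of a truncated power series ring induced by a string link is of finite type.
It then recovers the longitudes from this automorphism, by an induction which
builds a suitable basis of the free Lie algebra. Since the resulting formulas
are not linear, it ends with the theorem on products of finite type
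invariants, where the orders have to be tracked. One could start instead from
the theorem of Bar-Natan \cite{Ba} and Lin \cite{Li1} that Milnor's string
link invariants are of finite type, and change the expansion. This shortens
the second layer, but the real work is again done by the quoted theorem.

We replace all three layers by one observation. The resolutions of $k$ double
points are indexed by $t\in\{0,1\}^k$, and modulo any term of the lower
central series their $i$-th longitudes are given by a single word
$$x_{i_1}^{\alpha_1(t)}\cdots x_{i_m}^{\alpha_m(t)}$$
in the meridians, with exponents which are {\it affine} in $t$. The part of
degree $d$ in the Campbell-Hausdorff expansion of this word is visibly a
polynomial of degree at most $d$ in $t$. So its alternating sum is zero when
$d<k$. The only inputs, beyond the definitions, are the Wirtinger relations and
an elementary property of nilpotent groups. The theorem of Bar-Natan and Lin
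comes out as a by-product.

Several ideas here have earlier sources. The principle that each double point
costs one degree in the expansion of a longitude is due to \cite{Ba,Li1},
which together with \cite{Li2} are the closest works. It appears through the
Kontsevich integral in \cite{HaMa}, through Gauss diagram formulas (for
distinct indices) in \cite{KrPo}, and for welded string links in \cite{MeYa}.
Finite type invariants are treated as polynomials on families of knots by
Trapp \cite{Tr} and Eisermann \cite{Ei}. Recently Audoux \cite{Au}, working
with 2-string links up to link-homotopy, deduced the finite type property of
Milnor invariants from their being polynomial maps on a group. Finally, it
goes back to Chen \cite{Ch} and Milnor \cite{Mi} that one meridian from each
component suffices to generate a nilpotent quotient of a link group. Our step
is to run this generation argument for all resolutions at once, with
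meridians raised to affine powers.

Section 2 fixes the definitions. The whole proof is in Section 3. Section 4
shows that the number $s$ is best possible and treats other expansions.

\section{Background}

\subsection{Papadima's construction}

For a group $G$, put $\Gamma_1G=G$ and $\Gamma_{r+1}G=(\Gamma_rG,G)$. Let $\F$
be the free group on $x_1,\dots,x_n$. We fix $s\geq1$ and write
$$N=\F/\Gamma_s\F.$$
Let $\Ph$ be the ring of rational power series in non-commuting variables
$X_1,\dots,X_n$, and let $\Lh\subset\Ph$ be the completed free Lie algebra on
these variables. The {\it Campbell-Hausdorff representation}
$\rho:\F\to\Lh$ is given by
\begin{equation}\label{rho}
\rho(x_{i_1}^{\alpha_1}\cdots x_{i_m}^{\alpha_m})=
\log\big(\exp(\alpha_1X_{i_1})\cdots\exp(\alpha_mX_{i_m})\big),
\qquad \alpha_1,\dots,\alpha_m\in\mathbb Z.
\end{equation}
Let $\rho_d$ be its part of degree $d$. The homomorphism $x_i\mapsto\exp X_i$
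sends each element of $\Gamma_s\F$ to $1$ plus terms of degree $\geq s$. Hence
$\rho_d$ is a well defined function on $N$ for $d<s$.

Let $\sigma$ be a string link with $n$ strings in $D\times[0,1]$, where $D$ is
a disk, and let $\pi$ be the fundamental group of its complement. Send $x_i$
to the $i$-th meridian in $D\times\{0\}$. By Stallings' theorem \cite{St} (see
\cite{HaLi}), this induces an isomorphism $N\cong\pi/\Gamma_s\pi$. We use it to
regard loops in the complement, and in particular the longitudes
$l_1,\dots,l_n$, as elements of $N$.

Let $Y$ be the rational vector space with basis $y_1,\dots,y_n$, and put
$$V_s=\operatorname{Hom}(Y,\Lh^{\geq2}/\Lh^{\geq s+1}).$$
Define $\partial^{(s)}(\sigma)\in V_s$ by truncating $[\rho(l_i),X_i]$, that is,
\begin{equation}\label{der}
\partial^{(s)}(\sigma)(y_i)=\sum_{d=1}^{s-1}[\rho_d(l_i),X_i].
\end{equation}
The moduli space $\mathcal M_s$ of \cite{MaPa,Pa} is the set of orbits of a
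linear action of a certain group $U$ on $V_s$. Papadima's invariant
$CH^{(s)}$ of the closure of $\sigma$ is the orbit of $\partial^{(s)}(\sigma)$.
The orbit consisting of the zero vector is denoted by $0$. We need nothing else
about $U$.

\subsection{The Wirtinger relations}

Take a diagram of $\sigma$, and base the meridians in the standard way, so
that $x_i$ is the Wirtinger generator of the first arc of the $i$-th string.
Each crossing is traversed twice. We call these traversals {\it passages}, and
write $p'$ for the other passage through the same crossing as $p$. Let $a_p$
be the generator of the arc along which the string arrives at $p$, and put
$$
e_p=\begin{cases}
\text{the sign of the crossing}&\text{if $p$ goes under,}\\
0&\text{if $p$ goes over,}
\end{cases}
\qquad\quad b_p=a_{p'}^{e_p}.
$$
The Wirtinger relations say that the string leaves $p$ along an arc with
generator $b_p^{-1}a_pb_p$. Thus, if $p_1,\dots,p_r$ are the successive
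passages of the $i$-th string,
\begin{equation}\label{mer}
a_{p_h}=w_{p_h}^{-1}\,x_i\,w_{p_h},\quad\text{where}\quad
w_{p_h}=b_{p_1}\cdots b_{p_{h-1}}.
\end{equation}
The longitude is
\begin{equation}\label{lon}
l_i=x_i^{-f_i}\,b_{p_1}\cdots b_{p_r},
\end{equation}
where the writhe $f_i$ is the sum of the $e_p$ with both $p$ and $p'$ on the
$i$-th string.

These are the usual formulas (\cite{Mi}, or \cite[\S2.4]{Ya}), with a trivial
factor inserted for each over-passage so that their shape survives a crossing
change. Other conventions, such as composing loops in the opposite order or
taking $x_i$ at the other end of its string, make no difference below. We use
only that $w_p$ is a word in the $b$'s, and that $l_i$ is a word in the $b$'s
and $x_i^{f_i}$.

\subsection{Nilpotent groups}

The following fact is standard.

\begin{lemma}\label{nil}
If $A$ is a subgroup of a nilpotent group $B$ and $B=A\,\Gamma_2B$, then
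$A=B$.
\end{lemma}

\begin{proof}
Use induction on the nilpotency class, the abelian case being clear. Let $Z$
be the center of $B$. The statement for $B/Z$ gives $B=AZ$. Hence
$\Gamma_2B=\Gamma_2A\subset A$, and so $B=A$.
\end{proof}

\section{A single word for all resolutions gives finite type}

Let $\tau$ be a singular string link with $k$ double points, and let
$T=\{0,1\}^k$. For $t=(t_1,\dots,t_k)\in T$, let $\sigma_t$ be the string link
in which the $c$-th double point becomes a positive crossing if $t_c=1$ and a
negative crossing if $t_c=0$. Write $l_i(t)\in N$ for its longitudes, and put
$\epsilon(t)=(-1)^{k-t_1-\cdots-t_k}$. A function $T\to\mathbb Z$ is
{\it affine} if it is an integer linear combination of $1,t_1,\dots,t_k$.

\begin{lemma}\label{word}
For each $i$ there are indices $i_1,\dots,i_m$ and affine functions
$\alpha_1,\dots,\alpha_m$ such that, in $N$,
$$l_i(t)=x_{i_1}^{\alpha_1(t)}\cdots x_{i_m}^{\alpha_m(t)}
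\quad\text{for all }t\in T.$$
\end{lemma}

\begin{proof}
A diagram of $\tau$ gives diagrams of all the $\sigma_t$, with the same
passages. At an ordinary crossing, $e_p$ does not depend on $t$. At the $c$-th
double point, let $p$ be the passage which goes under in the positive
resolution; then $e_p=t_c$ and $e_{p'}=t_c-1$. So all the $e_p$ and $f_i$ are
affine.

Regard $b_p$, $w_p$ and $l_i$ as elements of the group $N^T$ of all maps
$T\to N$, which is nilpotent. Let $A\subset N^T$ be the subgroup of all
products of maps $x_j^\alpha:t\mapsto x_j^{\alpha(t)}$ with $\alpha$ affine.
We must show that $l_i\in A$.

Let $B$ be the subgroup generated by $A$ and all the $b_p$. It contains every
$w_p$, and it contains $l_i$ by \eqref{lon}. If $p'$ lies on the $j$-th
string, then \eqref{mer} gives
$$b_p=a_{p'}^{e_p}=w_{p'}^{-1}\,x_j^{e_p}\,w_{p'}.$$
Thus each $b_p$ is conjugate {\it within $B$} to an element of $A$. It follows
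that $B=A\,\Gamma_2B$, and $B=A$ by Lemma \ref{nil}.
\end{proof}

\noindent{\bf Remark.} The lemma holds however the meridians and longitudes
are based in $D$. A change of basing paths conjugates the pair $(x_i,l_i)$ by
a loop in the punctured disk, hence by an element of $N$ independent of $t$.
The new meridians still generate $N$, by Lemma \ref{nil}. So the old and the
new group $A$ both contain all constant maps. They therefore coincide, and
they contain the new longitudes.
\medskip

We now recall the setting of the theorem from \cite[Section 3]{Li2}.

\begin{definition}
A singular link is marked if a point other than a double point has been chosen
on each component. Isotopies must keep these points off the double points.
\end{definition}

Let $J$ be an ordered, oriented, marked singular link with $k$ double points.
Choose a disk $D$ meeting $J$ transversally in exactly the marks, and join the
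marks to a base point by paths in $D$. Cutting along $D$ gives a singular
string link $\tau$. The resolutions of $J$ are the closures of the $\sigma_t$,
and they take their meridians and longitudes from these string links. Lin
defines $CH^{(s)}(J)\in\mathcal M_s$ as the orbit of
\begin{equation}\label{sum}
\sum_{t\in T}\epsilon(t)\,\partial^{(s)}(\sigma_t)\in V_s.
\end{equation}

\begin{theorem}\label{main}{\rm (Lin \cite{Li2})}
If a marked singular link $J$ has $k\geq s$ double points, then the vector
\eqref{sum} is zero for every choice of disk and paths. In particular,
$$CH^{(s)}(J)=0.$$
\end{theorem}

\begin{proof}
Let $1\leq d\leq s-1$. By Lemma \ref{word} and \eqref{rho}, $\rho_d(l_i(t))$
is the part of degree $d$ of
$$\log\big(\exp(\alpha_1(t)X_{i_1})\cdots\exp(\alpha_m(t)X_{i_m})\big).$$
Here every letter $X$ carries exactly one affine factor. So $\rho_d(l_i(t))$
is a polynomial in $t_1,\dots,t_k$ of degree at most $d$, with coefficients in
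$\Ph$. Since $d<k$, each monomial of this polynomial omits some variable
$t_c$. Switching the value of $t_c$ preserves that monomial and reverses
$\epsilon(t)$. Therefore
$$\sum_{t\in T}\epsilon(t)\,\rho_d(l_i(t))=0.$$
Take the bracket with $X_i$ and sum over $d$. By \eqref{der}, the vector
\eqref{sum} vanishes on every $y_i$.
\end{proof}

\section{An example and further remarks}

The word of Lemma \ref{word} also shows that the hypothesis $k\geq s$ cannot
be weakened.

\medskip
\noindent{\bf Example 4.1.} Let $k\geq1$ and $n=s=k+1$. Let $\tau$ be the
singular pure braid whose first string meets the strings $2,\dots,n$ in turn
at double points, and then returns over all of them. By \eqref{lon},
$$l_1(t)=x_2^{\alpha_1}\cdots x_n^{\alpha_k},$$
where $\alpha_c$ is $t_c$ or $t_c-1$. Expanding the logarithm, we find that the
coefficient of $X_2\cdots X_n$ in $\rho_k(l_1(t))$ is
$$\alpha_1\cdots\alpha_k\sum_{r=1}^k\frac{(-1)^{r-1}}{r}\binom{k-1}{r-1}
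=\frac{\alpha_1\cdots\alpha_k}{k}.$$
Its alternating sum over $T$ is $1/k$. This is the coefficient of
$X_2\cdots X_nX_1$ in the value of \eqref{sum} on $y_1$. Hence the marked
closure $J$ of $\tau$ has $s-1$ double points and $CH^{(s)}(J)\neq0$.
\medskip

Lemma \ref{word} mentions no expansion, so it applies to all of them. Let $E$
be a homomorphism from $\F$ to the units of $\Ph$ with
$E(x_j)=1+X_j+(\text{higher terms})$. The formula
$$E(x_j^\alpha)=\sum_{r\geq0}\binom{\alpha}{r}\big(E(x_j)-1\big)^r$$
shows that the part of degree $d$ of $E(x_j^\alpha)$ is a polynomial of degree
at most $d$ in $\alpha$. Take $s>d$ and multiply out the word of Lemma
\ref{word}. The part of degree $d$ of $E(l_i(t))$ is then a polynomial of
degree at most $d$ in $t$, so its alternating sum vanishes for $k>d$. For
$E(x_j)=1+X_j$ this is the theorem of \cite{Ba,Li1}: Milnor's string link
invariants of length $d+1$, with or without repeated indices, have order at
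most $d$.

Finally, the group $A$ is known in another subject. For $k\geq1$ it is
generated by the maps $T\to N$ which are constant on one facet of the cube and
equal to $1$ on the opposite facet. This is the cube group of Host and Kra
\cite{HoKr}. In their language, Lemma \ref{word} says that the $i$-th
longitudes of the resolutions of a singular string link form a cube in the
free nilpotent group $N$.

\end{document}
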